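# The genealogy of a selective sweep up to an error of order 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg and Durrett approximated the ancestral partition of a fixed-size sample at a neutral locus linked to a selective sweep, with error $O((\log N)^{-2})$. We give an explicit approximation whose total variation error in the same regime is $O(n^2/N)$ for a sample of size $n$. We also give a modified stick-breaking scheme with error $O(n^2\log N/N)$. Our bounds are uniform in the sample size and the selection coefficient, and they allow recombination rates comparable to the selection coefficient. We deduce that the error of the original approximation is exactly of order $(\log N)^{-2}$, and that the sampling probabilities have a convergent expansion to all logarithmic orders.

## 1. Results

### 1.1 The model

We use the two-locus Moran model of [SD]. There are $M=2N$ individuals, each carrying allele $B$ or $b$ at a selected locus. At rate 1, each individual is proposed for replacement by the offspring of a parent chosen uniformly from all $M$ individuals. A replacement of $B$ by $b$ is rejected with probability $s\in(0,1)$. With probability $1-r$ the offspring takes its neutral gene from the same parent. With probability $r$ it takes that gene from an independent uniformly chosen individual.

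Start with one $B$, condition on fixation of $B$, and sample $n$ individuals at the time of fixation. Let $\Theta$ be the partition of $\{1,\dots,n\}$ according to neutral ancestors at time 0. The block descended from the original mutant, if there is one, is *marked*. Put
$$q=1-s,\qquad \alpha=Ms,\qquad \rho=r/s .$$

### 1.2 Previous results

Given an integer $L$ and random variables $\zeta_1,\dots,\zeta_L\in\{0,1\}$, define a random marked partition by *stick-breaking* as follows. Take independent $W_i\sim\mathrm{Beta}(1,i-1)$, independent of the $\zeta_i$, and set
$$p_i=\zeta_iW_i\prod_{m=i+1}^L(1-\zeta_mW_m)\quad(2\le i\le L),\qquad p_1=\prod_{m=2}^L(1-\zeta_mW_m).$$
Give the sample members independent labels with law $(p_i)$, and group them by label. Mark the block with label 1 if $\zeta_1=0$.

Let $Q^{SD}$ be the resulting law when $L=\lfloor\alpha\rfloor$ and the $\zeta_i$ are independent, with $P(\zeta_1=1)=\rho q/(1+\rho q)$ and $P(\zeta_i=1)=\rho$ for $i\ge2$. For fixed $n,s$ and $r=O(1/\log N)$, Schweinsberg and Durrett [SD, Theorem 1.2] proved
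$$d_{TV}(\Theta,Q^{SD})=O((\log N)^{-2}).$$
Their Theorem 1.1 identifies the limit when $\rho\log\alpha\to\gamma$: each sample member independently joins the marked block with probability $e^{-\gamma}$, and is otherwise a singleton.

Etheridge, Pfaffelhuber and Wakolbinger [EPW] used a marked Yule tree to obtain error $O((\log\alpha)^{-2})$ in the diffusion model, for fixed $n$ and $\rho=\gamma/\log\alpha$. Pfaffelhuber and Studeny [PS] obtained the same accuracy for two neutral loci. Other extensions treat recurrent mutation [HP] and varying population size [BS]. The approximations of [B] and [EFMS] are supported by heuristic arguments and simulation. To my knowledge, the inverse square of the logarithm is the best error bound previously proved.

### 1.3 The new approximations

For $0<\rho<1$ define
$$S(x)=e^{-rx}(1-x)^{\rho q},\qquad c=1+\rho\int_0^1\frac{1-S(x)}{x^{1+\rho}}\,dx,\qquad L=\lceil\alpha c^{-1/\rho}\rceil .$$
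From now on $L$ has this value. The constant $c$ accounts for lineages that recombine out of the $B$ population and then back into it.

A *coloured partition* $\eta$ is a partition whose blocks are coloured $B$ or $b$. To *flip* a block is to change its colour. Blocks of the same colour keep that colour when they merge. Let $\eta_0$ consist of $n$ singletons coloured $B$.

Our chains have states $(\ell,\eta)$, where the *level* $\ell\ge1$ is at least the number of $B$-blocks. A **fall** from level $\ell\ge2$ lowers the level by one and makes at most one of the following changes:

- any given $B$-block flips with probability $r/\ell$;
- any given pair of $B$-blocks merges with probability $2(1-r)/(\ell(\ell-1))$.

These probabilities sum to 1 when there are $\ell$ blocks of colour $B$. A fall from level 1 leaves $\eta$ unchanged and ends the chain. The remaining $B$-block, if any, is then marked.

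The **Yule chain** $\mathsf Y(\nu)$ has the following transitions at level $\ell$:

- a fall occurs at rate $\ell$;
- each $B$-block flips at rate $\rho q$;
- each pair of blocks of the same colour merges at rate $\nu$.

We define two laws on marked partitions.

**The law $Q^*$.** Starting from $\eta_0$, let each pair of blocks merge at rate $2/\alpha$ for time $\log\alpha$. Then run $\mathsf Y(2/\alpha)$ from level $L$.

**The law $Q$.** Run $\mathsf Y(0)$ from level $L$ with $L$ blocks, all coloured $B$. Set $\zeta_i=1$ if a flip takes the number of $B$-blocks from $i$ to $i-1$, and $\zeta_i=0$ otherwise. Apply stick-breaking with these $\zeta_i$.

Thus $Q$ differs from $Q^{SD}$ only in the value of $L$ and the joint law of the coins.

**Theorem 1.** For each $\rho_0<1$ there is a constant $C$, depending only on $\rho_0$, with the following property. For all $N,s,r,n$ with $\alpha\ge2$, $0<\rho\le\rho_0$ and $n\le L$,
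$$d_{TV}(\Theta,Q^*)\le C\,\frac{n^2(1+\rho\log\alpha)}{\alpha},\tag{1}$$
$$d_{TV}(\Theta,Q)\le C\,\frac{n^2\log\alpha}{\alpha}.\tag{2}$$

In the regime of [SD], the bound (1) is $O(n^2/N)$. It therefore tends to zero for all $n=o(\sqrt N)$. Since $C$ does not depend on $s$, the theorem also covers moderate selection, and it passes to any limit of the laws as $N\to\infty$ with $\alpha$ and $\rho$ fixed.

**Theorem 2.** Fix $n$, $s$ and $\gamma>0$. Let $\rho=\gamma/\log\alpha$ and $N\to\infty$.

(a) If $E$ is the event that 1 lies in the marked block, then
$$P(\Theta\in E)-Q^{SD}(E)=e^{-\gamma}\Big(s+q\big(\tfrac{\pi^2}{3}-1\big)\Big)\rho^2+O(\rho^3).$$
Hence $d_{TV}(\Theta,Q^{SD})$ is exactly of order $(\log N)^{-2}$.

(b) If $n\ge2$, then $d_{TV}(\Theta,Q)$ is exactly of order $\log N/N$.

(c) For every set $A$ of marked partitions there is a function $\Psi_A$, analytic near 0 and independent of $N$, such that
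$$P(\Theta\in A)=\Psi_A(\gamma/\log\alpha)+O(\log N/N).$$

### 1.4 Method

Following lineages in a random background goes back to [KHL]. The use of a branching process and its Yule skeleton comes from [SD, EPW]. Those papers discard return recombinations, which already costs an error of order $\rho^2$.

We instead treat a $b$-lineage as a $B$-lineage with a frequency-dependent probability, chosen so that the leading terms in the generator cancel. This is an approximate intertwining of Markov chains, in the spirit of [RP]. The passage from the branching process to the Yule chain is an exact identity.

## 2. Preliminaries

In Sections 2–6, all constants depend only on $\rho_0$. Put
$$\varepsilon=n^2(1+\rho\log\alpha)/\alpha .$$
We may assume that $n^2/\alpha$ is smaller than a suitable constant, since otherwise Theorem 1 is trivial. Fix a set $A$ of marked partitions.

Since $0\le1-S(x)\le-\rho\log(1-x)$, we have $1\le c\le1+C\rho^2$. So $x_c:=c^{-1/\rho}$ lies in $[1/C,1]$. Define
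$$k_-=\lceil n/s\rceil,\qquad k_0=\lfloor x_cM/2\rfloor,\qquad k_+=\lceil3M/4\rceil,\qquad x_0=k_0/M .$$
Our assumption gives $n\le k_-<k_0<k_+\le\min(4M/5,M-n)$ and $1/C\le x_0\le1/2$.

At level $k$ we write
$$x=k/M,\qquad d=M-k,\qquad w=kd/M .$$
The numbers of $B$-blocks and $b$-blocks of $\eta$ are $i$ and $j$. All norms are supremum norms or the corresponding operator norms.

### 2.1 The exact backward chain

Follow the sample backward in time. Let the level be the number of $B$ individuals. Let $\eta$ group the sample by current neutral ancestor, each block being coloured by that ancestor's selected allele.

Forward in time, the level rises at rate $w$ and drops at rate $qw$. A jump path from 1 to $M$ with $m$ steps, $D$ of them downward, has probability $q^D(1+q)^{-m}$. Reverse its sequence of interior states and append 0. The resulting path has the same probability for the chain with downward rate $w$ and upward rate $qw$, and the holding rates agree.

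The reversed level process is therefore the latter chain, started at $M-1$ and conditioned to hit 0 before $M$. This is its Doob transform by $z_k=1-q^{M-k}$. Put
$$\chi=\frac{sq^d}{1-q^d}\le\frac1d .$$
The backward events are as follows.

| Event | Rate | Next level | Allele of the newborn |
|---|---|---|---|
| $\downarrow$ | $w(1+\chi)$ | $k-1$ | $B$ |
| $\uparrow$ | $w(q-\chi)$ | $k+1$ | $b$ |
| $BB$ | $kx$ | $k$ | $B$ |
| $bb$ | $d(1-x)$ | $k$ | $b$ |

The $\uparrow$ rate vanishes when $d=1$. The $\downarrow$ event from level 1 represents time 0, and ends the chain without changing $\eta$.

Given the sequence of event types, the individuals involved are chosen uniformly among those with the required alleles. By exchangeability, the newborn is uniform among the $k$ (respectively $d$) individuals with its allele, independently of the later genealogy.

Suppose the newborn is the ancestor of a block, and let $m$ be the number of individuals with its allele at the next level. Then this block

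- merges with any given block of its own colour with probability $(1-r)/m+r/M$;
- merges into any given block of the other colour with probability $r/M$;
- flips without merging with probability $r(M-m-o)/M$, where $o$ is the number of blocks of the other colour.

Otherwise $\eta$ is unchanged. (Compare [SD, Lemmas 3.3 and 4.1].) We call this the *exact chain* and write $\mathcal L$ for its generator.

The fixation event itself changes $\eta_0$ with probability $O(n^2/M^2)$. We may therefore start the exact chain at $(M-1,\eta_0)$.

### 2.2 Occupation times

A birth–death chain whose upward rate is $q$ times its downward rate reaches $m>k$ from $k$ with probability at most $q^{m-k}$.

Let $X$ be the *linear chain*, with downward rate $k$ and upward rate $qk$. Then
$$E_k\int_0^\infty X_t\,dt=\frac ks,\qquad E_k[\text{time at }m]\le\frac{1-q^m}{sm}.\tag{3}$$
The first formula follows from $E_kX_t=ke^{-st}$. For the second, the gambler's ruin formula shows that the chain leaves $m$ for good at rate $ms/(1-q^m)$.

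If the linear chain starts at $k$ and is stopped at $k-1$, it makes on average $q^{m-k}$ downward jumps from $m\ge k$. Hence
$$E_k[\text{time to hit }k-1]=\sum_{m\ge k}\frac{q^{m-k}}m\le\frac1{sk}.\tag{4}$$

The exact chain leaves level $k$ for good at rate $ws(1-q^M)/((1-q^k)(1-q^d))$, again by the gambler's ruin formula. So for $k\ge k_0$ and any starting level,
$$E[\text{time at }k]\le C\frac{z_k}{sd}\le\frac{C}{1+sd}.\tag{5}$$
Finally, $1-q^m\le\min(1,sm)$ gives
$$\sum_{m=1}^M\frac{1-q^m}{m}\le2+\log\alpha.\tag{6}$$

### 2.3 Recolouring

For a function $f$ of coloured partitions, let $F_Bf(\eta)$ be the sum of $f(\eta')-f(\eta)$ over all $\eta'$ obtained by flipping one $B$-block. Define $F_b$ in the same way for $b$-blocks.

Define $K_B$, $K_=$ and $K$ by the analogous sums over mergers of two $B$-blocks, of two blocks of equal colour, and of any two blocks. In $K$, the merged block takes the colour of the constituent containing its least element.

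Let $\Lambda[a_B,a_b]f(\eta)$ be the expectation of $f$ after the blocks are recoloured independently. A $B$-block receives colour $B$ with probability $a_B$, and a $b$-block receives colour $B$ with probability $a_b$. The colour rule in $K$ gives $K\Lambda=\Lambda K$.

Write $a_\beta$ for the probability used for block $\beta$. Then $\Lambda f(\eta)$ is affine in each $a_\beta$ separately. Denote its partial derivatives by $\partial_\beta$. Then
$$F_B\Lambda f=(a_b-a_B)\sum_{\beta\text{ is }B}\partial_\beta,\qquad F_b\Lambda f=(a_B-a_b)\sum_{\beta\text{ is }b}\partial_\beta,\qquad \Lambda F_Bf=-\sum_\beta a_\beta\partial_\beta .\tag{7}$$
If $a_B,a_b$ depend on $x$, then $\Lambda'f=\sum_\beta a_\beta'\partial_\beta$. For $\|f\|\le1$,
$$|\Lambda'f(\eta)|\le2\sum_\beta|a_\beta'|,\qquad|\Lambda''f(\eta)|\le2\sum_\beta|a_\beta''|+4\Big(\sum_\beta|a_\beta'|\Big)^2 .\tag{8}$$

We now choose the probabilities. Set
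$$R(x)=\rho\int_0^1\frac{1-S(xt)}{t^{1+\rho}}\,dt,\qquad h_B=x^{-\rho}(1+R),\qquad h_b=h_B-x^{-\rho}S,\qquad\lambda=\frac{rx(1-sx)}{1-x}.$$
Then $0\le h_b\le h_B$ and $h_B(1)=c$. Differentiation gives
$$h_B'=-\rho x^{-1-\rho}S,\qquad h_b'=-x^{-\rho}S',\qquad -\frac{S'}S=\frac{\rho(1-sx)}{1-x}.\tag{9}$$
Consequently both of the triples
$$(g_B,g_b,\tilde\lambda)=(h_B,h_b,\lambda)\quad\text{and}\quad(g_B,g_b,\tilde\lambda)=(x^{-\rho},0,0)$$
satisfy $sxg_B'=r(g_b-g_B)$ and $sxg_b'=\tilde\lambda(g_B-g_b)$.

Take either triple and a smooth function $H\ge g_B$, and let $\Lambda=\Lambda[g_B/H,g_b/H]$. Then (7) yields the key cancellation
$$-sx\Lambda'+rF_B\Lambda+\tilde\lambda F_b\Lambda=-\frac{sxH'}{H}\,\Lambda F_B .\tag{10}$$

Put
$$\phi=\frac{h_b}{h_B}=1-\frac S{1+R},\qquad\psi=\frac{x^{-\rho}}{h_B}=\frac1{1+R}.$$
The right side of (10) is $0$ when $H$ is constant, and is $r(1-\phi)\Lambda F_B$ when $H=h_B$.

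We have $|S'|\le\rho/(1-x)$ and $|S''|\le2\rho/(1-x)^2$. Differentiating under the integral defining $R$, and using $\rho\le\rho_0<1$, we get
$$\phi+(1-\psi)\le C\rho x,\qquad|\phi'|+|\phi''|+|\psi'|+|\psi''|\le C\rho\qquad(0\le x\le\tfrac45).\tag{11}$$

## 3. An exact identity

The *branching chain* $\mathsf B$ has the following transitions at level $k$:

- a fall occurs at rate $k$;
- the level rises by one at rate $qk$;
- each pair of blocks of the same colour merges at rate $2/M$.

Its generator acts on $f=(f_k)$ by
$$(\mathcal Bf)_k=(\mathcal Wf)_k+1_{\{k\ge2\}}\Big(rF_B+\frac{2(1-r)}{k-1}K_B\Big)f_{k-1}+\frac2MK_=f_k,$$
where $(\mathcal Wf)_k=qk(f_{k+1}-f_k)+k(f_{k-1}-f_k)$.

Let $u^{\mathsf B}_k(\eta)$ be the probability that $\mathsf B$, started at $(k,\eta)$, ends in $A$. Let $v_\ell(\eta)$ be the same probability for $\mathsf Y(2/\alpha)$. At level 0, both are the indicator of $A$.

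**Lemma 3.** Let $\mu_\ell(k)=\binom{k-1}{\ell-1}s^\ell q^{k-\ell}$ for $k\ge\ell\ge1$, and $\mu_\ell(k)=0$ for $k<\ell$. If $\eta$ has at most $\ell$ blocks of colour $B$, then
$$v_\ell(\eta)=\sum_k\mu_\ell(k)u^{\mathsf B}_k(\eta).$$

*Proof.* Write $u=u^{\mathsf B}$, and extend it by zero outside the state space. This extension does not affect the backward equations: when $i=k\ge2$, the total coefficient of $u_{k-1}(\eta)$ is $k-rk-(1-r)k=0$. The same is true for the Yule chain.

Put $\mu_0=\delta_0$ and $\tilde v_\ell=\sum_k\mu_\ell(k)u_k$. We use the identities
$$k\mu_\ell(k)=\frac\ell s\mu_{\ell+1}(k+1),\qquad\mu_\ell(k+1)=q\mu_\ell(k)+s\mu_{\ell-1}(k),\qquad\frac{\mu_\ell(k)}{k-1}=\frac{s\,\mu_{\ell-1}(k-1)}{\ell-1},$$
the last for $k\ge\ell\ge2$. The first two give
$$\sum_k\mu_\ell(k)(\mathcal Wu)_k=-\ell\sum_k\mu_\ell(k)(u_k-u_{k-1})=s\ell(\tilde v_{\ell-1}-\tilde v_\ell).$$
The second also gives
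$$\sum_{k\ge2}\mu_\ell(k)u_{k-1}=q\tilde v_\ell+s1_{\{\ell\ge2\}}\tilde v_{\ell-1}.$$
Average the equation $\mathcal Bu=0$ against $\mu_\ell$ and divide by $s$. This gives
$$\ell(\tilde v_{\ell-1}-\tilde v_\ell)+\rho qF_B\tilde v_\ell+1_{\{\ell\ge2\}}\Big(rF_B+\frac{2(1-r)}{\ell-1}K_B\Big)\tilde v_{\ell-1}+\frac2\alpha K_=\tilde v_\ell=0 .\tag{12}$$
This is the backward equation of $\mathsf Y(2/\alpha)$, and $\tilde v_0=v_0$. That chain ends after finitely many jumps, so $\tilde v=v$ on its state space. ∎

## 4. Low levels

Let $\mathsf M$ be the chain of Section 2.1 with the conditioning removed ($\chi=0$) and all rates divided by $1-x$. Until it hits $M$, its level is the linear chain. Let $u^{\mathsf M}_k(\eta)$ be the probability that it reaches level 0 before level $M$ and ends in $A$.

For $k<k_+$, Section 2.1 gives the following rates for the transitions of $\mathsf M$ that change $\eta$. The sum of the absolute errors, including the rates of all omitted transitions, is $O(n^2(r+x)/M)$.

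- Each $B$-block flips at rate $r(1-x)$ with $k\to k-1$, and at rate $rx$ with no change of level.
- Each $b$-block flips at rate $rqx^2/(1-x)$ with $k\to k+1$, and at rate $rx$ with no change of level. These rates sum to $\lambda$.
- Each pair of $B$-blocks merges at rate $2(1-r)/(k-1)$ with $k\to k-1$.
- Each pair of the same colour merges at rate $2/M$ with no change of level.

At $k=1$, the changes accompanying $k\to k-1$ are absent.

Suppose $k_-<k<k_+$, $0\le f\le1$ and $\|f_{k\pm1}-f_k\|\le Cn/k$. Since $rxn\cdot n/k=rn^2/M$, the generator $\mathcal M$ of $\mathsf M$ then satisfies
$$(\mathcal Mf)_k=(\mathcal Bf)_k+\lambda F_bf_k+O\big(n^2(r+x)/M\big).\tag{13}$$

We compare both $\mathsf M$ and $\mathsf B$ with an intermediate chain $\mathsf J$. It is defined like $\mathsf B$, except that in a fall from a level $k\in(k_-,k_+)$, each $B$-block flips with probability $r(1-\phi(x))/k$. The chain stays in its state space because $k_-\ge n$.

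Let $u_k(\eta)$ be the probability that $\mathsf J$ ends in $A$. Then
$$(\mathcal Bu)_k-r\phi F_Bu_{k-1}=0\qquad(k_-<k<k_+).\tag{14}$$
Above level $k_-$, the coloured partition in $\mathsf J$ changes at rate at most $rn+n^2/k_-+n^2/M\le3sn$. By (4) and the strong Markov property,
$$\|u_k-u_{k-1}\|\le3n/k\qquad(k>k_-).\tag{15}$$

**Proposition 4.** Uniformly in $\eta$,
$$u^{\mathsf M}_{k_0}=\Lambda[1,\phi(x_0)]u_{k_0}+O(\varepsilon),\qquad u^{\mathsf B}_{k_0}=\Lambda[\psi(x_0),0]u_{k_0}+O(\varepsilon).$$

*Proof.* We treat both cases together. For $\mathsf M$, take $\Lambda=\Lambda[1,\phi]$ and $\tilde\lambda=\lambda$. For $\mathsf B$, take $\Lambda=\Lambda[\psi,0]$ and $\tilde\lambda=0$. In both cases (10) holds with $H=h_B$. Let $\Lambda_k$ be the value of $\Lambda$ at $x=k/M$, and put $U_k=\Lambda_ku_k$.

*Step 1: the generator applied to $U$.* Let $k_-<k<k_+$. Write $\Lambda=\Lambda_k$, and write $\approx$ for equality up to $O(\rho n^2/M)$. By (8) and (11),
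$$\|\Lambda_{k\pm1}-\Lambda\|\le C\rho n/M,\qquad\Lambda_{k\pm1}-\Lambda=\pm\Lambda'/M+O(\rho n^2/M^2).$$
With (15), this gives $\|U_{k\pm1}-U_k\|\le Cn/k$ and
$$U_{k\pm1}-U_k=\Lambda(u_{k\pm1}-u_k)\pm\frac1M\Lambda'u_k+O\Big(\frac{\rho n^2}{Mk}\Big).$$
Therefore
$$(\mathcal WU)_k\approx\Lambda(\mathcal Wu)_k-sx\Lambda'u_k .\tag{16}$$

Next we claim that
$$\|K_B\Lambda-\Lambda K_B\|+\|K_=\Lambda-\Lambda K_=\|\le C\rho xn^2 .$$
Fix a pair of blocks. Its contributions to the two orders of composition would agree if these two blocks and their union were exempt from recolouring. By (11), the exemption changes each contribution by $O(\rho x)$. Summing over pairs proves the claim. Since $n\le k-1$, it follows that
$$\frac{K_BU_{k-1}}{k-1}\approx\frac{K_B\Lambda u_{k-1}}{k-1}\approx\frac{\Lambda K_Bu_{k-1}}{k-1},\qquad\frac{K_=U_k}{M}\approx\frac{\Lambda K_=u_k}{M}.\tag{17}$$

By (7) and (11), the operator $D=F_B\Lambda-(1-\phi)\Lambda F_B$ has norm at most $C\rho xn$. Using (15),
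$$rF_BU_{k-1}\approx rF_B\Lambda u_{k-1}\approx r(1-\phi)\Lambda F_Bu_{k-1}+rDu_k .\tag{18}$$

Combining (16)–(18), we obtain
$$(\mathcal BU)_k+\tilde\lambda F_bU_k\approx\Lambda\big[(\mathcal Bu)_k-r\phi F_Bu_{k-1}\big]+\big[-sx\Lambda'+rD+\tilde\lambda F_b\Lambda\big]u_k .$$
The first bracket vanishes by (14), and the second by (10). In view of (13), in both cases the generator applied to $U$ is $O(n^2(\rho+x)/M)$.

*Step 2: integration.* Run the chain from $k_0$ until it hits $k_-$ or $k_+$. By Dynkin's formula and (3), the expected final value of $U$ differs from $U_{k_0}$ by at most
$$C\sum_{k_-<k<k_+}\frac{n^2(\rho+k/M)}{M}\cdot\frac1{sk}\le C\varepsilon .$$
Here we used $M/k_-\le\alpha$. The chain exits at $k_+$ with probability at most $q^{k_+-k_0}\le e^{-\alpha/4}$. Also, (11) gives $\|U_{k_-}-u_{k_-}\|\le Cn\rho k_-/M\le C\varepsilon$.

*Step 3: the chain started at $k_-$.* It remains to show that $u^{\mathsf M}_{k_-}$ and $u^{\mathsf B}_{k_-}$ are within $O(\varepsilon)$ of $u_{k_-}$.

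Below $k_+$, the three chains have the same rates for changes of level. From any common state, their transition rates therefore differ in total by $O(rnx+n^2(r+x)/M)$. Couple $\mathsf M$ or $\mathsf B$ with $\mathsf J$ so that they jump together whenever possible. By (3) and (6), the probability that they separate or reach $k_+$ is at most
$$C\Big(rn+\frac{n^2}M\Big)\frac{k_-}{sM}+C\frac{rn^2}{M}\cdot\frac{2+\log\alpha}{s}+e^{-\alpha/4}\le C\varepsilon .\qquad∎$$

## 5. High levels and the proof of (1)

In this section $f=u_{k_0}$ and $H_0=h_B(x_0)$. Since $h_B$ decreases, $H_0\ge c\ge1$. We use (10) with the constant function $H=H_0$.

### 5.1 The Yule chain

**Lemma 5.** Uniformly in $\eta$, we have $v_L=\Lambda[c/H_0,0]f+O(\varepsilon)$.

*Proof.* For $x\ge x_0$, including $x>1$, put $\Lambda(x)=\Lambda[x^{-\rho}/H_0,0]$. Let $V_k=\Lambda(k/M)f$. By (8), $\|\Lambda'\|\le Cn/x$ and $\|\Lambda''\|\le Cn^2/x^2$. For $k>k_0$, Taylor's formula and (10) give
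$$(\mathcal BV)_k=(-sx\Lambda'+rF_B\Lambda)f+O(n^2/M)=O(n^2/M).$$
By (3), the expected time to reach $k_0$ from $k$ is at most $k/(sk_0)$. Proposition 4 says that $V_{k_0}=u^{\mathsf B}_{k_0}+O(\varepsilon)$. So Dynkin's formula gives
$$u^{\mathsf B}_k=\Lambda(x)f+O(\varepsilon+xn^2/\alpha)\qquad(k\ge k_0).$$

Now average over $k$ with law $\mu_L$, using Lemma 3. Under this law, $x$ has mean $L/\alpha=x_c+O(1/\alpha)$ and variance $Lq/\alpha^2=O(1/\alpha)$. Since $x_0\le x_c/2$, Chebyshev's inequality gives $P(x<x_0)=O(1/\alpha)$. On $\{x\ge x_0\}$,
$$\Lambda(x)f=\Lambda(x_c)f+(x-x_c)\Lambda'(x_c)f+O\big(n^2(x-x_c)^2\big).$$
Taking expectations proves the lemma, because $x_c^{-\rho}=c$. ∎

### 5.2 The exact chain

For $k_0\le k<M$ define
$$\Lambda_k=\Lambda\Big[\frac{h_B(x)}{H_0},\frac{h_b(x)}{H_0}\Big],\qquad t_k=\frac1s\log\frac{1+s(M-k_0)}{1+sd},\qquad f_k=e^{2t_kK/M}f,\qquad V_k=\Lambda_kf_k .$$
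The number $t_k$ approximates the time needed to reach $k_0$. Since $K$ is a Markov generator, $0\le f_k\le1$ and $0\le V_k\le1$.

**Lemma 6.** For every state $(k,\eta)$ of the exact chain with $k>k_0$,
$$|(\mathcal LV)_k(\eta)|\le C\Delta,\qquad\text{where}\quad\Delta=\frac{n^2}M\Big(\rho+1-x+\frac1{1+sd}\Big)+\frac{nj}d .$$

*Proof.* Terms involving level $k+1$ have rate zero when $d=1$, and are then omitted. Put
$$\omega=\rho\Big(\frac nM+\frac jd\Big),\qquad\sigma=\frac{n^2}{M(1+sd)} .$$
Then $n\omega+\sigma\le\Delta$, $d\omega\le2n$ and $d\sigma\le n^2/\alpha\le1$.

By (9), on $[x_0,1)$ we have
$$|h_B'|\le C\rho,\qquad|h_B''|+|h_b'|\le\frac{C\rho}{1-x},\qquad|h_b''|\le\frac{C\rho}{(1-x)^2}.$$
So (8) gives, for any $g$ with $\|g\|\le1$,
$$|\Lambda'g(\eta)|/M\le C\omega,\qquad|\Lambda''g(\eta)|/M^2\le C(\omega/d+\omega^2)\le Cn\omega/d .$$
These bounds hold throughout the interval between $x$ and the neighbouring levels. Also,
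$$t_{k\pm1}-t_k=\pm\frac1{1+sd}+O\Big(\frac{s}{(1+sd)^2}\Big).\tag{19}$$
Taylor's formula, together with $\|K\|\le n^2$ and $K\Lambda=\Lambda K$, now gives at $\eta$
$$V_{k\pm1}-V_k=\pm\frac1M\Lambda'f_k+(t_{k\pm1}-t_k)\frac2MKV_k+O\Big(\frac{n\omega}d+\sigma^2\Big).\tag{20}$$
The cross term has been bounded using $\omega\sigma\le\omega^2+\sigma^2$. The first-derivative bounds also give $|V_{k\pm1}(\eta)-V_k(\eta)|\le C(\omega+\sigma)$.

Split the increment of $V$ in a transition $(k,\eta)\to(k',\eta')$ as
$$[V_{k'}(\eta)-V_k(\eta)]+[V_{k'}(\eta')-V_{k'}(\eta)].$$
We sum the first bracket over changes of level, and the second over flips and mergers.

*Changes of level.* By (19), $w=xd$ and $\chi\le1/d$,
$$w(q-\chi)(t_{k+1}-t_k)+w(1+\chi)(t_{k-1}-t_k)=-1+O\Big(1-x+\frac1{1+sd}\Big).$$
The drift of the level is $-w(s+2\chi)=-Msx(1-x)+O(1)$. By (20), the total contribution is
$$-sx(1-x)\Lambda'f_k-\frac2MKV_k+O(\Delta).\tag{21}$$

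*Flips.* Each $B$-block flips at total rate
$$(1-x)(1+\chi)\frac{r(d+1-j)}M+x\frac{r(d-j)}M=r(1-x)+O(rn/M).\tag{22}$$
The left side is also at most $Cr(1-x)$. Each $b$-block flips at total rate
$$x(q-\chi)\frac{r(k+1-i)}M+(1-x)\frac{r(k-i)}M=(1-x)\lambda+O(rn/M+r/d).$$
This rate is at most $r$. Summed over all blocks, the errors in these two formulas are $O(n\omega)$.

The total flip rate is at most $Cr(nd/M+j)=Csd\omega$. A flip changes $j$ by one, so replacing $k'$ by $k$ in the second bracket changes that bracket by $O(\omega+\rho/d+\sigma)$. The resulting error is at most
$$Csd\omega\,(\omega+\rho/d+\sigma)\le Cn\omega .$$
Hence flips contribute
$$(1-x)(rF_B+\lambda F_b)\Lambda_kf_k+O(\Delta).\tag{23}$$

*Mergers.* A pair of $B$-blocks merges at rate $2/M+O(r/M)$ through $BB$ events, and at rate $O((1-x)/M)$ through $\downarrow$ events. At most $nj$ pairs involve a $b$-block. Each such pair merges at rate $O(1/d)$, and its term in $\frac2MKV_k$ is also $O(1/d)$. Hence mergers contribute
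$$\frac2MKV_k+O(\Delta).\tag{24}$$

The main terms of (21), (23) and (24) sum to zero by (10). ∎

**Lemma 7.** Start the exact chain at $(M-1,\eta_0)$, and let $\tau$ be the time at which it hits level $k_0$. Then $E\int_0^\tau\Delta\,dt\le C\varepsilon$.

*Proof.* By (5), the first term of $\Delta$ contributes at most
$$\frac{Cn^2}M\sum_{d=1}^M\frac1{1+sd}\Big(\rho+\frac dM+\frac1{1+sd}\Big)\le\frac{Cn^2}{Ms}\big(\rho\log(1+\alpha)+2\big)\le C\varepsilon .$$

For the second term, note that $j$ is at most the number of earlier flips from $B$ to $b$. By (22) and (5), the expected number of such flips from level $k>k_0$ is at most
$$C\,\frac{nrd}M\cdot\frac{z_k}{sd}=\frac{Cn\rho z_k}{M}.$$
Such a flip leaves the chain at level $k$ or $k-1$, and $z_k\le z_{k-1}$. So the expected number of these flips, up to time $\tau$, that leave the chain at level $k$ is also at most $Cn\rho z_k/M$.

From level $k$, the exact chain reaches $m>k$ with probability at most $q^{m-k}z_m/z_k$. For $k\ge m$ we have $z_k\le z_m$. Thus
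$$\sum_kz_kP_k(\text{visit }m)\le z_m(M-m+1/s).$$
Apply the strong Markov property after each flip, and use (5) at level $m=M-d$. This gives
$$E\int_0^\tau\frac{nj}d\,dt\le\frac{Cn^2\rho}M\sum_{d=1}^{M}\frac{(1-q^d)(d+1/s)}{d(1+sd)}=\frac{Cn^2\rho}\alpha\sum_{d=1}^M\frac{1-q^d}d .$$
By (6), this is at most $C\varepsilon$. ∎

**Proof of (1).** Since $t_{k_0}=0$, Proposition 4 gives
$$V_{k_0}=\Lambda[1,\phi(x_0)]f=u^{\mathsf M}_{k_0}+O(\varepsilon).$$
Started at level $k_0$, the exact chain is a time change of $\mathsf M$, conditioned on an event of probability at least $1-q^{M-k_0}\ge1-e^{-\alpha/2}$. So $V_{k_0}(\eta)$ is within $O(\varepsilon)$ of the probability that the exact chain from $(k_0,\eta)$ ends in $A$. Dynkin's formula and Lemmas 6 and 7 give
$$P(\Theta\in A)=V_{M-1}(\eta_0)+O(\varepsilon)=e^{2t_{M-1}K/M}\Lambda_{M-1}f(\eta_0)+O(\varepsilon).$$

Mergers starting from $\eta_0$ produce only $B$-blocks. Since $h_B(1-1/M)=c+O(1/M)$, Lemma 5 shows that on such partitions
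$$\Lambda_{M-1}f=\Lambda[c/H_0,0]f+O(n/M)=v_L+O(\varepsilon).$$
Finally, $2t_{M-1}/M=(2\log\alpha+O(1))/\alpha$ and $\|K\|\le n^2$. Hence
$$P(\Theta\in A)=e^{(2\log\alpha)K/\alpha}v_L(\eta_0)+O(\varepsilon)=Q^*(A)+O(\varepsilon),$$
uniformly in $A$. ∎

## 6. The stick-breaking approximation

Let $Q^0$ be the law of the marked partition produced by $\mathsf Y(0)$ from $(L,\eta_0)$.

**Lemma 8.** $d_{TV}(Q,Q^0)\le n(n-1)/(L+1)$.

*Proof.* Run $\mathsf Y(0)$ with $L$ blocks, as in the definition of $Q$. Independently, give the initial blocks masses that are uniformly distributed on the simplex. Add masses when blocks merge.

Condition on the sequence of levels and transition types. This determines the $\zeta_i$, and the blocks involved in each transition are still chosen uniformly.

We claim that when $i$ blocks of colour $B$ remain, their normalized masses, listed in random order, are uniform on the simplex and independent of the fractions removed by earlier flips. This follows by downward induction on $i$.

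- A flip removes a $\mathrm{Beta}(1,i-1)$ fraction of the $B$ mass. The remaining normalized masses are uniform and independent of that fraction.
- A merger gives the $\mathrm{Dirichlet}(2,1,\dots,1)$ law with the 2 in a uniformly random position. The density of this mixture is proportional to the sum of the coordinates, so it is uniform.

The final block masses are therefore the nonzero stick-breaking masses $p_i$. The block of mass $p_1$ is marked exactly when $\zeta_1=0$. So we obtain $Q$ by assigning the $n$ sample members independently to initial blocks according to the masses, and then running the chain.

Two given members are assigned to the same initial block with probability $2/(L+1)$. The assignment is independent of the chain. Given that the $n$ chosen blocks are distinct, the induced process on the sample is $\mathsf Y(0)$ from $(L,\eta_0)$. This is because the rates for a block or a pair do not depend on the other blocks. A union bound over pairs finishes the proof. ∎

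**Proof of (2).** The Yule chain has expected duration $\sum_{\ell\le L}1/\ell\le C\log\alpha$. Couple the constructions of $Q^*$ and $Q^0$ until the first merger caused by a rate-$2/\alpha$ clock. This gives $d_{TV}(Q^*,Q^0)\le Cn^2\log\alpha/\alpha$. Now apply (1) and Lemma 8. ∎

## 7. Proof of Theorem 2

Constants may now depend on $n$, $s$ and $\gamma$. The error in (1) is $O(1/\alpha)$.

**(a)** The probabilities of $E$ do not depend on $n$, so take $n=1$. Then (1) gives
$$P(\Theta\in E)=\frac1{1+\rho q}\prod_{\ell=2}^L\frac{\ell-r}{\ell+\rho q}+O(1/\alpha),\tag{25}$$
whereas
$$Q^{SD}(E)=\frac1{1+\rho q}\prod_{\ell=2}^{\lfloor\alpha\rfloor}\Big(1-\frac\rho\ell\Big)=e^{-\gamma}+O(\rho).$$
Since $r+\rho q=\rho$ and $(\alpha/L)^\rho=c+O(1/\alpha)$,
$$\log\frac{P(\Theta\in E)}{Q^{SD}(E)}=\log c+\sum_{\ell=2}^{\lfloor\alpha\rfloor}\log\frac{1-\rho s/\ell}{(1+\rho q/\ell)(1-\rho/\ell)}+O(1/\alpha).$$
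The summand is $q\rho^2/\ell^2+O(\rho^3/\ell^3)$, so the sum is $q\rho^2(\pi^2/6-1)+O(\rho^3)$. Expanding the definition of $c$ gives
$$c=1+\rho^2\int_0^1\frac{sx-q\log(1-x)}x\,dx+O(\rho^3)=1+\rho^2\Big(s+\frac{q\pi^2}6\Big)+O(\rho^3).$$
This proves the formula in (a), and with it the lower bound on $d_{TV}(\Theta,Q^{SD})$. The upper bound is [SD, Theorem 1.2].

**(b)** The upper bound is (2). For the lower bound, restriction to $\{1,2\}$ allows us to take $n=2$.

Let $G$ be the event that 1 and 2 lie in different blocks. The chains $\mathsf Y(2/\alpha)$ and $\mathsf Y(0)$ can be coupled to agree until an additional merger occurs, and such a merger rules out $G$. Including the initial merging stage of $Q^*$, we get
$$Q^*(G)\le e^{-2\log\alpha/\alpha}\,Q^0(G).$$
By (2), Lemma 8 and [SD, Theorem 1.1], we have $Q^0(G)\to1-e^{-2\gamma}$. Then (1) and Lemma 8 give
$$Q(G)-P(\Theta\in G)\ge\big(2(1-e^{-2\gamma})+o(1)\big)\frac{\log\alpha}\alpha .$$

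**(c)** By (2) and Lemma 8, it suffices to treat $Q^0(A)$. The backward equation of $\mathsf Y(0)$ is (12) without its last term. Thus $Q^0(A)=v^0_L(\eta_0)$, where
$$v^0_1=(I-\rho qF_B)^{-1}v_0,\qquad v^0_\ell=T_\ell v^0_{\ell-1}\quad(\ell\ge2),$$
$$T_\ell=\Big(I-\frac{\rho q}\ell F_B\Big)^{-1}\Big(I+\frac{\rho s}\ell F_B+\frac{2(1-\rho s)}{\ell(\ell-1)}K_B\Big).$$
Since $\|F_B\|\le2n$, these formulas are analytic in complex $\rho$ for $|\rho|\le1/(4n)$. Uniformly on this disc,
$$T_\ell=I+\frac\rho\ell F_B+O(\ell^{-2})=\Big(\frac\ell{\ell-1}\Big)^{\rho F_B}+O(\ell^{-2}).$$

The matrix $e^{tF_B}=\Lambda[e^{-t},0]$ is a polynomial of degree at most $n$ in $e^{-t}$. This identity extends to complex $t$, so $\|\ell^{\pm\rho F_B}\|\le C\ell^{n|\rho|}$. Therefore $y_\ell=\ell^{-\rho F_B}v^0_\ell$ satisfies
$$y_\ell=\big(I+O(\ell^{-2+2n|\rho|})\big)y_{\ell-1}.$$
The errors are summable, uniformly on the disc. Hence $y_\ell$ converges uniformly to an analytic function $y_\infty(\rho)$, and
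$$\|y_L-y_\infty\|\le CL^{-1+2n|\rho|}.$$

For $\rho=\gamma/\log\alpha$, this bound is $O(1/\alpha)$. Moreover $L^{-\rho}=c(\rho)e^{-\gamma}+O(1/\alpha)$, and $c(\rho)$ is analytic near 0 by its integral formula with $r=s\rho$. Since $v^0_L=\Lambda[L^{-\rho},0]y_L$, the claim holds with
$$\Psi_A(\rho)=\big(\Lambda[c(\rho)e^{-\gamma},0]\,y_\infty(\rho)\big)(\eta_0).\qquad∎$$

**A numerical illustration.** Take $N=10^4$, $s=0.1$ and $r=0.005158$. The simulated probability that a lineage escapes the sweep is $0.33656$, while $Q^{SD}$ gives $0.34065$ (see [SD] and [EPW, Table 1]). Here $c\approx1.0042$ and $L\approx1843$, and the product in (25) gives an escape probability of about $0.3368$.
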